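# Indexed induction and coinduction without adjunctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghani, Johann and Fumex proved that every coinductive type has a sound fibrational coinduction rule, and that indexed types have sound induction and coinduction rules. The known proofs establish an adjunction in each setting and lift it to categories of algebras or coalgebras. We show that both steps can be omitted. Soundness needs only a natural "quotient map" that is invertible on equality relations, and it follows from the fact that two composites $\Phi\Psi$ and $\Psi\Phi$ have the same number of fixed points. Since no universal property of quotients is used, the hypothesis passes directly to slice categories. We obtain all the soundness theorems of Ghani, Johann and Fumex, for the same liftings and hence the same proof rules.

## 1. Previous work and what is new

Hermida and Jacobs [7] proved that an equality-preserving lifting of a functor gives a sound coinduction rule if the equality functor $E$ has a left adjoint $Q$. They lift $Q\dashv E$ to the categories of coalgebras and use that right adjoints preserve terminal objects. Induction is dual. They constructed suitable liftings for polynomial functors.

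Ghani, Johann and Fumex constructed liftings of arbitrary functors, first for induction [5], and then for coinduction and indexed types [6] (see also [4]). They deduce soundness from the theorem of Hermida and Jacobs, so they must rebuild the adjunction in each indexed setting. The hardest case is coinduction in a slice category [6, §5]. It uses two auxiliary fibrations, three change-of-base squares, the Beck–Chevalley condition and a composite of two adjunctions.

Melliès and Rolland [10] later explained the lifting of the adjunction in 2-categorical terms. The adjunction remains a hypothesis of their soundness results. These are the simplest treatments I know.

**What is new.** Theorem 2 shows that the lifting of [6] is sound whether or not $Q$ is adjoint to $E$. It needs only a natural transformation $\rho$, from the underlying object of a relation to its quotient, that is invertible on equality relations. The slice construction then reduces to applying a functor to the arrow into a terminal object (Lemma 4).

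In the unindexed case, where the adjunction is given, the old argument is already short, and the gain is mainly that less is used. In the slice cases, the longest part of the old proof disappears. The whole new proof is in Section 3, and it uses no result of [6] or [7].

**What is borrowed.** The formulas for the liftings and for the quotient in a slice come from [5, 6]. Pairs $(Q,\rho)$ without our invertibility condition are the "quotient structures" of [10]. The argument in Lemma 1 adapts the proof of the *rolling rule* for fixed points of composite functors, usually credited to Freyd [2, 3]; see also [1].

## 2. Definitions and statement

### Background

We use the following elementary facts about cartesian arrows, and their duals [8]. Cartesian arrows compose. Cartesian lifts are unique up to vertical isomorphism. A cartesian arrow above an isomorphism is an isomorphism. As in [6], we choose lifts and write $f^*P$ and $\Sigma_fP$ for reindexing and opreindexing.

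The *pullback* of $U:\mathcal P\to\mathcal B$ along a functor $D$ has objects $(X,P)$ with $UP=DX$ and arrows $(f,h)$ with $Uh=Df$. If $h$ is cartesian or opcartesian, so is $(f,h)$. Hence pullbacks of fibrations are fibrations, and likewise for opfibrations.

We also use Lambek's lemma [9]: the structure map of a final coalgebra is invertible.

### Soundness

Let $p:\mathcal R\to\mathcal B$ be a functor with a section $E$, so that $pE=\mathrm{Id}$. An *$E$-preserving lifting* of $F:\mathcal B\to\mathcal B$ is a functor $G:\mathcal R\to\mathcal R$ with $pG=Fp$, together with a natural isomorphism $\theta:GE\Rightarrow EF$.

The lifting is *sound for coinduction* if, whenever $\zeta:Z\to FZ$ is a final $F$-coalgebra,

$$\theta_Z^{-1}\circ E\zeta:EZ\to GEZ$$

is a final $G$-coalgebra. *Sound for induction* is the dual notion, for initial algebras. These are Definitions 3.6 and 2.17 of [6], where the section is equality and truth respectively.

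### The settings of [6]

A *quotient category with equality* (QCE) is a fibration $p$ with a fully faithful section $E$ that has a left adjoint $Q$. If $\eta$ is the unit and $\rho=p\eta$, the *canonical lifting* of $F$ is

$$\check FP=(F\rho_P)^*\,EFQP. \tag{1}$$

A *truth functor* for a fibration $U:\mathcal P\to\mathcal B$ is a section $K$ such that there is exactly one arrow $P\to KY$ above each arrow $UP\to Y$. In particular, $K$ is fully faithful. A *Lawvere category* is a bifibration with a truth functor $K$ that has a right adjoint $C$. If $\pi:C\Rightarrow U$ is the image of the counit under $U$, the *canonical lifting* of $F$ is

$$\hat FP=\Sigma_{F\pi_P}KFCP. \tag{2}$$

Let $U$ be a bifibration with a truth functor, over a category with binary products. Its *relations fibration* $\mathrm{Rel}(U)$ is the pullback of $U$ along $X\mapsto X\times X$. The *equality functor* is the section

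$$EX=(X,\Sigma_{\delta_X}KX),$$

where $\delta_X$ is the diagonal. The arrow $Ef$ is the one above $f\times f$ induced by $Kf$. If this section makes $\mathrm{Rel}(U)$ a QCE, we call it a *relational QCE*.

For $I\in\mathcal B$, the *slice* $U/I$ is the induced functor $\mathcal P/KI\to\mathcal B/I$. An arrow $P\to KI$ amounts to an arrow $UP\to I$. So $U/I$ is the pullback of $U$ along $\mathrm{dom}:\mathcal B/I\to\mathcal B$. Its objects are pairs $(x:X\to I,\ P)$ with $UP=X$, and its truth functor is $x\mapsto(x,KX)$. The canonical liftings for slices are again (1) and (2), formed with data that we recall in Section 3.

Finally, let $r:\mathcal B\to\mathcal A$ be a fibration. Write $U_a$ for the pullback of $U$ along the inclusion of the fibre $\mathcal B_a$. A *weak QCE above $r$* is, in particular, a QCE $U$ whose unit is sent to identities by $rU$. A *fibred Lawvere category above $r$* is, in particular, a Lawvere category $U$ whose counit is sent to identities by $rU$. We need nothing more from these two definitions.

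### The theorem

**Main Theorem** (Ghani, Johann and Fumex). *In each case, let $F$ be any endofunctor of the relevant base category.*

**(a)** [6, Theorem 3.10] *In a QCE, and in particular in a relational QCE, the canonical lifting of $F$ is sound for coinduction.*

**(b)** [6, Theorem 5.3] *If $\mathrm{Rel}(U)$ is a relational QCE and $\mathcal B$ has pullbacks, then for every $I$ the canonical lifting of $F$ to $\mathrm{Rel}(U/I)$ is sound for coinduction.*

**(c)** [6, Theorems 2.23 and 4.8] *If $U$ is a Lawvere category, the canonical liftings to $U$ and to every $U/I$ are sound for induction.*

**(d)** [6, Corollaries 7.4 and 6.6] *If $U$ is a weak QCE above $r$, then the canonical lifting to $U_a$, and every other lifting that preserves the section, is sound for coinduction. The same holds for induction if $U$ is a fibred Lawvere category above $r$.*

The theorems cited in (a)–(c) assert only that some sound lifting exists. We name the lifting because it determines how strong the proof rule is; see Section 4.1.

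## 3. The proof

### 3.1 A fixed-point lemma

For functions $\Phi:A\to B$ and $\Psi:B\to A$, the maps $\Phi$ and $\Psi$ restrict to mutually inverse bijections between the fixed points of $\Psi\Phi$ and those of $\Phi\Psi$. Indeed, $\Psi\Phi a=a$ implies $\Phi\Psi(\Phi a)=\Phi a$, and symmetrically.

**Lemma 1.** *Let $E:\mathcal B\to\mathcal R$ and $Q:\mathcal R\to\mathcal B$ be functors, and let $F$ and $G$ be endofunctors of $\mathcal B$ and $\mathcal R$. Let*

$$\varepsilon:QE\Rightarrow\mathrm{Id},\qquad \lambda:G\Rightarrow EFQ$$

*be natural transformations such that $\theta_X:=EF\varepsilon_X\circ\lambda_{EX}$ is invertible for all $X$. If $(Z,\zeta)$ is a final $F$-coalgebra, then $(EZ,\ \theta_Z^{-1}\circ E\zeta)$ is a final $G$-coalgebra.*

*Proof.* Let $c:P\to GP$ be a coalgebra, and put $a=\lambda_P\circ c:P\to EFQP$. Define functions between $\mathcal R(P,EZ)$ and $\mathcal B(QP,Z)$ by

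$$\Phi h=\varepsilon_Z\circ Qh,\qquad \Psi f=E(\zeta^{-1}\circ Ff)\circ a.$$

Naturality of $\lambda$ gives

$$\Psi\Phi h=E\zeta^{-1}\circ EF\varepsilon_Z\circ EFQh\circ\lambda_P\circ c=E\zeta^{-1}\circ\theta_Z\circ Gh\circ c.$$

So the fixed points of $\Psi\Phi$ are the homomorphisms $(P,c)\to(EZ,\ \theta_Z^{-1}\circ E\zeta)$.

Put $k=\varepsilon_{FQP}\circ Qa:QP\to FQP$. Naturality of $\varepsilon$ gives

$$\Phi\Psi f=\varepsilon_Z\circ QE(\zeta^{-1}\circ Ff)\circ Qa=\zeta^{-1}\circ Ff\circ k.$$

So the fixed points of $\Phi\Psi$ are the homomorphisms $(QP,k)\to(Z,\zeta)$. There is exactly one of these, so $\Psi\Phi$ also has exactly one fixed point. ∎

### 3.2 Sound liftings

**Definition.** Let $p:\mathcal R\to\mathcal B$ have a section $E$. A *prequotient* is a functor $Q:\mathcal R\to\mathcal B$ with a natural transformation $\rho:p\Rightarrow Q$ such that every $\rho_{EX}:X\to QEX$ is invertible.

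**Theorem 2.** *Let $p$ be a fibration with a section $E$ and a prequotient $(Q,\rho)$. For every $F:\mathcal B\to\mathcal B$, formula (1) defines an $E$-preserving lifting that is sound for coinduction.*

*Proof.* Let $\lambda_P:\check FP\to EFQP$ be the cartesian arrow above $F\rho_P$. For $h:P\to P'$, the arrow $EFQh\circ\lambda_P$ lies above

$$F(Qh\circ\rho_P)=F\rho_{P'}\circ Fph.$$

So there is a unique $\check Fh$ above $Fph$ with $\lambda_{P'}\circ\check Fh=EFQh\circ\lambda_P$. By uniqueness $\check F$ is a functor. By construction it lifts $F$, and $\lambda$ is natural.

Put $\varepsilon_X=\rho_{EX}^{-1}$. The arrow $\lambda_{EX}$ is cartesian above an isomorphism, so it is invertible. Hence $\theta_X=EF\varepsilon_X\circ\lambda_{EX}$ is a natural isomorphism, and Lemma 1 applies. ∎

Here $p\theta$ is the identity. Applying $p$ to the homomorphism equation therefore shows that the arrow $P\to EZ$ given by the rule lies above the unique homomorphism $(pP,pc)\to(Z,\zeta)$, as in [6].

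**Corollary 3.** *Let $E$ be a section of $p$, and let $Q\dashv E$ have unit $\eta$ and counit $\varepsilon$.*

1. *If $E$ is fully faithful, then $(Q,\ \rho=p\eta)$ is a prequotient, and $\rho_{EX}^{-1}=\varepsilon_X$.*
2. *(Hermida–Jacobs.) Every $E$-preserving lifting $(G,\theta)$ is sound for coinduction.*

*Proof.* (1) Applying $p$ to $E\varepsilon_X\circ\eta_{EX}=\mathrm{id}$ gives $\varepsilon_X\circ\rho_{EX}=\mathrm{id}$. The counit is invertible because $E$ is fully faithful.

(2) Put $\lambda_P=\theta_{QP}\circ G\eta_P$. By naturality of $\theta$,

$$EF\varepsilon_X\circ\lambda_{EX}=\theta_X\circ G(E\varepsilon_X\circ\eta_{EX})=\theta_X,$$

so Lemma 1 applies. ∎

Passing to opposite categories gives the duals of these results. The dual of Theorem 2 reads as follows. *If $U$ is an opfibration with a section $K$, and $\pi:C\Rightarrow U$ is a natural transformation with every $\pi_{KX}$ invertible, then (2) defines a $K$-preserving lifting that is sound for induction.*

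### 3.3 Slices

Let $U$ be a bifibration with a truth functor, and let $\mathcal B$ have binary products and pullbacks. Write $p:\mathcal R\to\mathcal B$ for $\mathrm{Rel}(U)$ and $p_I:\mathcal R_I\to\mathcal B/I$ for $\mathrm{Rel}(U/I)$.

An object of $\mathcal R_I$ is a pair $S=(x:X\to I,\ P)$ with $P$ above $X\times_IX$. An arrow is a pair $(f,h)$ with $f$ in $\mathcal B/I$ and $h$ above $f\times_If$. The diagonal $\delta_X$ factors, naturally in $x$, as

$$X\xrightarrow{\ d_x\ }X\times_IX\xrightarrow{\ m_x\ }X\times X,$$

and the equality functor is $E_Ix=(x,\Sigma_{d_x}KX)$.

Opreindexing along $m$ defines a functor

$$T:\mathcal R_I\to\mathcal R,\qquad T(x,P)=(X,\Sigma_{m_x}P).$$

It sends $(f,h)$ to $(f,h')$, where $h'$ is the arrow above $f\times f$ induced by $h$. Thus $pT=\mathrm{dom}\circ p_I$.

The composite $KX\to\Sigma_{d_x}KX\to\Sigma_{m_x}\Sigma_{d_x}KX$ is opcartesian above $\delta_X$. We may therefore choose its second factor so that the composite is the arrow defining $EX$. Then $TE_I=E\circ\mathrm{dom}$. This holds on arrows too, because $TE_If$ and $Ef$ are both induced by $Kf$.

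**Lemma 4.** *Every prequotient $(Q,\rho)$ for $(p,E)$ induces a prequotient $(Q_I,\rho^I)$ for $(p_I,E_I)$.*

*Proof.* Since $d_{\mathrm{id}_I}$ is invertible, $E_I(\mathrm{id}_I)\cong(\mathrm{id}_I,\ K(I\times_II))$. This object is terminal in $\mathcal R_I$: an arrow into it from $S=(x,P)$ must lie above $x$, and there is exactly one such arrow by the defining property of $K$. Write $!_S:S\to E_I(\mathrm{id}_I)$ for the unique arrow, and set

$$Q_IS=\Big(QTS\xrightarrow{\ QT!_S\ }QEI\xrightarrow{\ \rho_{EI}^{-1}\ }I\Big),\qquad Q_Ih=QTh,\qquad \rho^I_S=\rho_{TS}.$$

For $h:S\to S'$ we have $!_{S'}\circ h={!_S}$, so $Q_Ih$ is an arrow $Q_IS\to Q_IS'$ of $\mathcal B/I$. Naturality of $\rho$ at $T!_S$ says that $QT!_S\circ\rho_{TS}=\rho_{EI}\circ x$, so $\rho^I_S$ is an arrow $x\to Q_IS$ of $\mathcal B/I$. Functoriality and naturality are inherited from $QT$ and $\rho$. Finally, $\rho^I_{E_Ix}=\rho_{EX}$ is invertible. ∎

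For a relational QCE, $\rho_{EI}^{-1}$ is the counit at $I$, so $Q_IS$ is the transpose of $T!_S:TS\to EI$. This is the quotient functor defined in [6, §5.2], where it is written $Q'\tau$, and $\rho_{TS}$ is its quotient map. So formula (1) for $(Q_I,\rho^I)$ is the canonical lifting of [6]. Proposition 6 below confirms this independently.

### 3.4 Proof of the Main Theorem

**(a)** Apply Corollary 3(1) and Theorem 2.

**(b)** Apply Corollary 3(1), Lemma 4 and Theorem 2.

**(c)** The statement for $U$ is the dual of (a). In particular, every $\pi_{KX}$ is invertible. For $U/I$, the comprehension data of [6] are

$$C_I(x,P)=(x\circ\pi_P:CP\to I),\qquad C_Ih=Ch,\qquad\pi^I_{(x,P)}=\pi_P.$$

Naturality of $\pi$ makes $C_I$ a functor into $\mathcal B/I$ and $\pi^I:C_I\Rightarrow U/I$ a natural transformation. Its component at $(x,KX)$ is the invertible arrow $\pi_{KX}$. Apply the dual of Theorem 2.

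**(d)** Let $U$ be a weak QCE above $r$. Since $r\rho$ is the identity, $rQ=rU$. So $Q$, $E$, the unit, and the counit $\varepsilon_X=\rho_{EX}^{-1}$ all restrict to the fibres above $a$. Thus $U_a$ is a QCE, and (a) and Corollary 3(2) apply. The inductive case is dual, as this argument used only that $r$ is a functor. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### 4.1 The existence statements need no quotients

Theorem 5.3 of [6], as printed, does not list a quotient functor among its hypotheses, although the surrounding text assumes one and the proof uses it. The printed statement is nevertheless true.

For any fibration $p$ with a section $E$, the pair $(p,\mathrm{id})$ is a prequotient. By Theorem 2, the lifting $EFp$ is sound. Taking $p=\mathrm{Rel}(U/I)$ proves the printed statement without quotients or the Beck–Chevalley condition. Since $E$ is an arbitrary section here, this also shows that no adjunction is implicit in the hypotheses of Theorem 2.

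The resulting rule is weak. For ordinary relations on sets, its premise says that related states have equal successors. The canonical lifting asks only that the successors agree after passing to the quotient. This is why we proved the Main Theorem for the canonical liftings.

### 4.2 The adjunctions in slices

On the way to soundness, [6] shows that slices of Lawvere categories are Lawvere categories, and that $\mathrm{Rel}(U/I)$ is a QCE. Both facts also have short proofs.

For a Lawvere category, an arrow $(y,KY)\to(x,P)$ is an arrow $h:KY\to P$ with $x\circ Uh=y$. Its transpose $g:Y\to CP$ satisfies $\pi_P\circ g=Uh$. So the condition on $h$ says exactly that $g$ is an arrow $y\to C_I(x,P)$. Hence $C_I$ is right adjoint to the truth functor of $U/I$.

For relations we assume, as [6] does, the *Beck–Chevalley condition*: for every pullback square $f\circ t=g\circ s$ in $\mathcal B$, the canonical map $\Sigma_st^*\Rightarrow g^*\Sigma_f$ is invertible.

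**Lemma 5.** *Let $U$ be a bifibration satisfying the Beck–Chevalley condition, and let $n\circ u=v\circ m$ in $\mathcal B$, with $n$ monic. Then passing to induced arrows is a bijection from arrows $P\to P'$ above $u$ to arrows $\Sigma_mP\to\Sigma_nP'$ above $v$.*

*Proof.* The square $n\circ\mathrm{id}=n\circ\mathrm{id}$ is a pullback. Its canonical map is the unit $P'\to n^*\Sigma_nP'$, which is therefore invertible. The opcartesian arrow $P'\to\Sigma_nP'$ is this unit followed by a cartesian arrow, so it is cartesian.

Composition with this cartesian arrow identifies the first set with the set of arrows $P\to\Sigma_nP'$ above $n\circ u$. Composition with the opcartesian arrow $P\to\Sigma_mP$ identifies the second set with the same set. ∎

Taking $m$ and $n$ to be diagonals shows that there is exactly one arrow $EX\to EY$ above each $f:X\to Y$. So under the Beck–Chevalley condition the equality functor of $U$ is automatically fully faithful. The same argument with $d_x$ and $d_y$ shows that $E_I$ is fully faithful.

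**Proposition 6.** *In case (b), suppose that $U$ satisfies the Beck–Chevalley condition. Then $Q_I\dashv E_I$, with unit above $\rho^I$. Hence $\mathrm{Rel}(U/I)$ is a QCE, and every equality-preserving lifting to it is sound.*

*Proof.* Each $m_y$ is monic. By Lemma 5, for each arrow $f$ of $\mathcal B/I$, the functor $T$ is a bijection from arrows $S\to S'$ above $f$ to arrows $TS\to TS'$ above $f$. In particular, $T$ is faithful.

Let $\eta^I_S:S\to E_IQ_IS$ be the arrow above $\rho^I_S$ with $T\eta^I_S=\eta_{TS}$. It is natural in $S$ because $T$ is faithful. For $y:Y\to I$, $h:S\to E_Iy$ and $g:Q_IS\to y$,

$$E_Ig\circ\eta^I_S=h\iff Eg\circ\eta_{TS}=Th\iff g=\varepsilon_Y\circ QTh.$$

The last arrow equals $(\rho^I_{E_Iy})^{-1}\circ Q_Ih$, so it does belong to $\mathcal B/I$. Thus $\eta^I_S$ is universal. The final claim is Corollary 3(2). ∎

## 5. Comparison with the published proof

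| Step | In [6] | Here |
|---|---|---|
| Property of quotients used | Left adjoint to a fully faithful $E$ | $\rho$ is natural and each $\rho_{EX}$ is invertible |
| Lifting of $F$ | Three functors through the arrow category | The same lifting, given by one cartesian arrow |
| Soundness | Cited from [7], by lifting the adjunction to coalgebras | Two naturality computations (Lemma 1) |
| Coinduction in slices | Lemmas 2.11, 3.2, 4.1, 5.1 and 5.2, using Beck–Chevalley | Apply $QT$ to $!_S$ (Lemma 4) |
| Induction in slices | Lemmas 4.1–4.7, including a cited theorem on pulling back adjunctions | Compose $\pi_P$ with $x$ |

We have not reproved the structural lemmas of [6, §§6–7], such as those assembling all slices into one structure above the codomain fibration. None of the soundness theorems depends on them in our proof.
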